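# A sharper inequality for the second largest and smallest eigenvalue of a distance-regular graph of large diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koolen, Park and Yu proved that a distance-regular graph of diameter $D\ge2$ satisfies $(\theta_1+1)(\theta_D+1)\le -b_1$. We prove that $(\theta_1+1)(\theta_D+1)<-2b_1$ as soon as $D$ exceeds an absolute constant. Diameter six suffices if $c_2\ge2$, and diameter seven suffices outside a narrow class of graphs with $c_2=1$. For $c_2\geq 2$ we also obtain a factor that tends to infinity with $D$.

## 1 Introduction

Koolen, Park and Yu [12, Theorem 3.6] showed that a distance-regular graph with diameter $D\ge 2$ and distinct eigenvalues $k=\theta_0>\theta_1>\dots>\theta_D$ satisfies
$$(\theta_1+1)(\theta_D+1)\le -b_1,$$
with equality exactly when $D=2$. They observed that the bound cannot be improved for $D=3$, and suggested that it can be for larger diameter. Suda [15] extended it to regular graphs and found companion inequalities involving a third eigenvalue. Hong, Hu and Lv [10] recently bounded $-\theta_D$ from above in terms of $D$ and $b_1/(\theta_1+1)$, and the lower bound they use is still the one above. We know of no earlier improvement of the constant.

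Our main result (Theorem 5.2) is that
$$(\theta_1+1)(\theta_D+1)<-2b_1$$
holds in each of the following cases:

- $D\ge D_0$, where $D_0$ is an absolute constant;
- $D\ge6$ and $c_2\ge2$;
- $D\ge7$, unless $c_2=1$, $k\le(a_1+1)^2$ and the head is at least $D-5$.

For $D=6$ no constant larger than $1$ is valid in general, and for no diameter can $2$ be replaced by $3$.

In Section 3 we give an inequality for $D\ge5$ whose equality case characterizes the antipodal graphs of diameter five. It strengthens the bound of [12] for every $D\geq5$ (Theorem 3.2). We also show that, for $c_2\ge2$, the factor $2$ may be replaced by $D^{1/4}/8$ (Theorem 3.6). Section 4 treats graphs with large cliques. In Section 5 we bound $D$ by a function of $D$ minus the head, independently of the valency $k\ge3$ (Theorem 5.1), and deduce the main result.

## 2 Definitions and preliminaries

Our notation is that of [4]. Throughout, $\Gamma$ is a distance-regular graph with $v$ vertices, adjacency matrix $A$, diameter $D\ge3$, intersection numbers $a_i,b_i,c_i$ and distinct eigenvalues $k=\theta_0>\dots>\theta_D$. The primitive idempotent and the standard sequence of $\theta_i$ are $E_i$ and $(u_j(\theta_i))_j$. The *head* $h$ is the largest $j$ with $(c_j,a_j,b_j)=(c_1,a_1,b_1)$. A quadrangle is an induced 4-cycle. We put
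$$s=a_1+1,\qquad \rho=-\frac{(\theta_1+1)(\theta_D+1)}{b_1},$$
so that $k=s+b_1$, and the bound of [12] reads $\rho>1$.

If $c_2=1$, each edge lies in a unique maximal clique, called a *line*. Every line has $s+1$ vertices and every vertex is on $t+1$ lines, where $k=s(t+1)$ and $b_1=st$.

Let $B_j$ be the symmetric tridiagonal matrix with diagonal $a_0,\dots,a_j$ and off-diagonal entries $\sqrt{b_{i-1}c_i}$ $(1\le i\le j)$. The eigenvalues of $B_D$ are $\theta_0,\dots,\theta_D$, so for $j<D$ all eigenvalues of $B_j$ exceed $\theta_D$. Also, $\theta_1,\dots,\theta_D$ are the eigenvalues of the symmetric tridiagonal matrix $T$ with diagonal $k-b_i-c_{i+1}$ $(0\le i<D)$ and off-diagonal entries $\sqrt{b_ic_i}$ $(1\le i<D)$ [4, p. 130].

We use the following known results.

**Lemma 2.1.**

(i) ([14, Lemma 6]) If $j\ge1$ and $D\ge2j+2$, then $\theta_1$ is at least the largest eigenvalue of $B_j$, and equality forces $D=2j+2$.

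(ii) (Terwilliger; [4, Theorem 5.2.1]) If $\Gamma$ has a quadrangle, then $c_i-b_i\ge c_{i-1}-b_{i-1}+a_1+2$ for $1\le i\le D$.

(iii) ([2]) If $c_i>1$ and $2i\le D$, then $c_{2i}>c_i$.

(iv) ([11]) If $c_e>c_{e-1}$, then $c_e\ge c_i+c_{e-i}$ for $0<i<e$.

(v) ([4, Theorem 1.16.3]; see [8, Lemma 3.1]) If $c_2\ge2$ and $\Gamma$ has no quadrangle, then each local graph is the $\alpha$-clique extension of a strongly regular graph, where $\alpha$ divides $c_2-1$.

**Theorem 2.2** (Lenstra [13]). For all positive integers $n,d$ there is a constant $C(n,d)$ such that a non-zero polynomial over $\mathbb Q$ with at most $n$ non-zero terms has at most $C(n,d)$ non-zero roots of degree at most $d$ over $\mathbb Q$.

**Lemma 2.3.** Let $\gamma=c_2-1\ge1$. If $\Gamma$ has a quadrangle, then $a_2\ge2s-2\gamma$. If it has none, then $(s-\gamma)^2\le2b_1\gamma$.

*Proof:* Let $x,u,y,w$ be a quadrangle. At most $c_2-2$ neighbors of $y$ are adjacent to both $u$ and $w$. So at least $2s-c_2+2$ neighbors of $y$ are equal or adjacent to $u$ or $w$. All of them are within distance two of $x$, whence $c_2+a_2\ge2s-c_2+2$.

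Now suppose there is no quadrangle. In a local graph, each closed neighborhood $u^\perp$ has $s$ vertices, and two non-adjacent vertices have exactly $\gamma$ common neighbors. By Lemma 2.1(v), $|w^\perp\setminus u^\perp|$ takes one value $\beta$ on all adjacent pairs $u,w$ from different cliques of the extension. For an induced path $u,w,z$, at most $\gamma$ vertices of $w^\perp$ lie in $u^\perp\cap z^\perp$, so $2\beta\ge s-\gamma\geq 0$. Counting the edges that leave $u^\perp$ gives $b_1\gamma=(s-\alpha)\beta\ge(s-\gamma)^2/2$. ∎

## 3 Some inequalities

For real numbers $r\ge\theta_1$ and $m\ge-\theta_D$, define $F_0=r$, $G_0=m$ and
$$F_i=r-a_i-\frac{b_{i-1}c_i}{F_{i-1}},\qquad G_i=m+a_i-\frac{b_{i-1}c_i}{G_{i-1}}.$$
These are the successive pivots of $rI-B_D$ and $mI+B_D$. Hence $G_j>0$ for $j<D$. By Lemma 2.1(i), $F_j\ge0$ if $D\ge2j+2$, and $F_0,\dots,F_j>0$ if $D\ge2j+3$.

The next lemma adapts the argument with two distant balls from [12, 14] to a quadratic polynomial in $A$.

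**Lemma 3.1.** Let $j\ge1$ and $D\ge2j+3$. Then
$$b_jc_{j+1}\Big(\frac1{F_j}+\frac1{G_j}\Big)\le r+m,\qquad\text{that is,}\qquad F_{j+1}+G_{j+1}\ge0 .$$
For $r=\theta_1$ and $m=-\theta_D$, equality holds if and only if $\Gamma$ is antipodal and $D=2j+3$.

*Proof:* The matrix $M=(rI-A)(mI+A)$ is positive semidefinite on $\mathbf 1^\perp$, and $M_{yz}=0$ when $d(y,z)\ge3$. Take $x,y$ at distance $D$. For $\xi=(\xi_0,\dots,\xi_j)$, let $f_x$ be the vector that equals $\xi_i/\sqrt{k_i}$ on $\Gamma_i(x)$ for $i\le j$ and is zero elsewhere. Define $f_y$ likewise. The two supports are at distance at least three, and $f_x-f_y\perp\mathbf 1$. Therefore
$$0\le\tfrac12(f_x-f_y)^\top M(f_x-f_y)=f_x^\top Mf_x=\xi^\top(rI-B_j)(mI+B_j)\xi-b_jc_{j+1}\xi_j^2 .$$
The matrix $(rI-B_j)(mI+B_j)$ is positive definite, with inverse
$$\frac{(rI-B_j)^{-1}+(mI+B_j)^{-1}}{r+m}.$$
So the form above is non-negative exactly when $b_jc_{j+1}$ times the last diagonal entry of this inverse is at most $1$. This is the asserted inequality.

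Let $r=\theta_1$ and $m=-\theta_D$. Equality holds exactly when $M(f_x-f_y)=0$ for some $\xi\ne0$. The vectors $f_x-f_y$ are the vectors $p(A)(e_x-e_y)$ with $\deg p\le j$, and $E_i(e_x-e_y)=0$ if and only if $u_D(\theta_i)=1$. Thus equality holds exactly when at most $j$ indices $i$ with $1<i<D$ have $u_D(\theta_i)\ne1$.

Since $u_D(\theta_i)$ has sign $(-1)^i$, this means that $D=2j+3$ and $u_D(\theta_i)=1$ for all even $i$. The last condition characterizes antipodal graphs (see [4, Proposition 4.4.7]; for polygons it is immediate). ∎

For $D\ge5$ put
$$R=r+1,\qquad S=m-1,\qquad \delta=RS-b_1,\qquad \varepsilon=r-m-a_1 .$$
Then $S>0$ and $R-S=s+1+\varepsilon$. Direct substitution gives
$$rF_1=R^2-(s+1)R-b_1=\delta+R\varepsilon,\qquad mG_1=S^2+(s+1)S-b_1=\delta-S\varepsilon, \tag{1}$$
and $rm-k=\delta+\varepsilon$. As $F_1+G_1=(r+m)(rm-k)/(rm)$, we have $\delta+\varepsilon>0$ and
$$F_2+G_2=(r+m)\Big(1-\frac{b_1c_2(\delta+\varepsilon)}{H}\Big), \tag{2}$$
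where $H=rmF_1G_1=\delta^2+(s+1)\delta\varepsilon-b_1\varepsilon^2>0$.

**Theorem 3.2.** Let $D\ge5$. Then
$$(\theta_1^2-a_1\theta_1-k)(\theta_D^2-a_1\theta_D-k)\ge-b_1c_2(\theta_1\theta_D+k),$$
with equality if and only if $\Gamma$ is antipodal of diameter five. Moreover,
$$(\theta_1+1)(\theta_D+1)\le-b_1-\frac{b_1c_2}{1+(\sqrt k-\sqrt{b_1})^2}.$$

*Proof:* Take $r=\theta_1$ and $m=-\theta_D$, and put $n=\delta+\varepsilon>0$. By (2), the first statement is Lemma 3.1 for $j=1$, in the form $b_1c_2n\le H$. The second follows from
$$H=(k+b_1+1)\delta n-k\delta^2-b_1n^2\le\big(k+b_1+1-2\sqrt{kb_1}\big)\delta n .\qquad ∎$$

**Lemma 3.3.** Suppose that $D\ge6$ and $\rho\le2$. Take $m=-\theta_D$, choose $r\ge\theta_1$ with $RS=2b_1$, and put $w=\varepsilon(s-\varepsilon)$. Then:

(i) $w\ge(c_2-1)(b_1+\varepsilon)$ and $0\le\varepsilon\le s$;

(ii) $a_2+F_2\le s+\varepsilon-(c_2-1)S$.

*Proof:* Here $\delta=b_1$ and $H=b_1(b_1+\varepsilon+w)$. So (2) and Lemma 3.1 give the first inequality of (i). As $b_1+\varepsilon>0$, it implies $w\ge0$, which is the second.

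By (1), $b_1/F_1=Sr/(S+2\varepsilon)$. Since $r=S+s+\varepsilon\ge S+2\varepsilon$, this is at least $S$. Hence $a_2+F_2=r-b_1c_2/F_1\le r-c_2S$, which is (ii). ∎

**Theorem 3.4.** If $D\ge6$ and $c_2\ge2$, then $\rho>2$.

*Proof:* Suppose $\rho\le2$, and put $\gamma=c_2-1$. By Lemma 3.3(i), $\varepsilon>0$ and
$$s-\gamma\ge\varepsilon+\frac{\gamma b_1}{\varepsilon}\ge2\sqrt{\gamma b_1}.$$
By Lemma 2.3, $\Gamma$ therefore has a quadrangle, and $a_2\ge2s-2\gamma$. A quadrangle has eigenvalue $-2$, so $S\ge1$. Since $F_2\ge0$ and $\varepsilon<s-\gamma$, Lemma 3.3(ii) gives $a_2<2s-2\gamma$, a contradiction. ∎

**Proposition 3.5.** If $D\ge7$, $c_2=1$ and $s\le t$, then $\rho>2$.

*Proof:* Suppose $\rho\le2$ and use the notation of Lemma 3.3. Note that $b_1\ge s^2$. Now $F_2>0$, so $a_2<s+\varepsilon$, and
$$b_2=k-1-a_2>s^2-1-\varepsilon. \tag{3}$$
In particular, $b_2\ge s^2-s$.

By (2), $F_2+G_2=(r+m)w/(b_1+\varepsilon+w)$. Lemma 3.1 for $j=2$, together with $1/F_2+1/G_2\ge4/(F_2+G_2)$, gives
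$$4b_2\le\frac{(r+m)^2\,w}{b_1+\varepsilon+w}.$$
We have
$$(r+m)^2=(s+1+\varepsilon)^2+8b_1=8(b_1+\varepsilon+w)+(s+1-3\varepsilon)^2 .$$
Also $w\le s^2/4\le b_1/4$, so $w/(b_1+\varepsilon+w)\le1/5$. Writing $\zeta=s-2\varepsilon$, we obtain
$$4b_2\le 2s^2-2\zeta^2+\frac{(2-s+3\zeta)^2}{20}\le2s^2-\zeta^2+\frac{(s-2)^2}{10}.$$
For $s=1$ this contradicts $b_2\ge1$, and for $s\ge3$ it contradicts $b_2\ge s^2-s$. For $s=2$ it forces $b_2=2$ and $\zeta=0$. Then $\varepsilon=1$, contradicting (3). ∎

When $c_2\ge2$, the ratio $\rho$ grows with the diameter.

**Theorem 3.6.** If $c_2\ge2$, then $(\theta_1+1)(\theta_D+1)<-\frac18D^{1/4}\,b_1$.

*Proof:* As $\rho>1$, we may assume $D\ge7$. Let $j=\lfloor(D-3)/2\rfloor$, so that $j\ge2$ and $j\geq D/4$. Take $r=\theta_1$, $m=-\theta_D$ and $\Sigma=r+m$.

Let $R_1,S_1>0$ satisfy $R_1S_1=b_1$ and $R_1-S_1=s+1$. By (1), $R>R_1$ and $S>S_1$. Since $\rho=(R/R_1)(S/S_1)$, we get $\Sigma\le\rho(R_1+S_1)$, that is,
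$$\rho^{-2}\le\frac{(s+1)^2+4b_1}{\Sigma^2}. \tag{4}$$

The matrix $B_j$ is similar to a non-negative matrix with all row sums at least $k-b_j$. So Lemma 2.1(i) gives $\Sigma>k-b_j\ge c_j$. By Lemma 3.1, $4b_jc_j\le\Sigma(F_j+G_j)\le\Sigma^2$. Hence
$$4b_1<4\Sigma+4b_j\le5\Sigma^2/c_j .$$

If $\Gamma$ has a quadrangle, Lemma 2.1(ii) gives $j(s+1)\le k-b_j+c_j<2\Sigma$. If it has none, Lemma 2.3 and $c_2\le b_1$ give $s+1\le(1+\sqrt2)\sqrt{b_1c_2}$, so $(s+1)^2\le6b_1c_2$. In both cases (4) yields
$$\rho^{-2}\le\frac4{j^2}+\frac{10c_2}{c_j}.$$

Let $n\ge2$ and $4n\le D$. By Lemma 2.1(iii) there is an $e$ with $2n<e\le4n$ and $c_e>c_{e-1}$. So $c_{4n}\ge2c_n$ by Lemma 2.1(iv). It follows that $c_j/c_2\ge\sqrt{j/8}$, and therefore $\rho^{-2}\le30/\sqrt j\le60/\sqrt D$. ∎

## 4 Distance-regular graphs with large cliques

In this section $c_2=1$ and $s>t$. We first recall the parameters of geometric distance-regular graphs, due to Godsil [9] and Bang, Hiraki and Koolen [3].

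The vertex-line incidence matrix $\mathcal N$ satisfies $\mathcal N\mathcal N^\top=A+(t+1)I$, and there are fewer lines than vertices. So $\theta_D=-t-1$ and $E_D\mathcal N=0$. Thus $\sum_{y\in L}u_{d(x,y)}(\theta_D)=0$ for each vertex $x$ and line $L$.

The numbers $u_j(\theta_D)$ are non-zero and alternate in sign. It follows that $j=d(x,L)<D$, and that the number $\psi_j$ of vertices of $L$ at distance $j$ from $x$ depends only on $j$, with $1\le\psi_j\le s$. If $d(x,y)=j\geq1$, then the number of lines through $y$ at distance $j-1$ from $x$ is a constant $\tau_j$. With $\tau_0=0$,
$$c_j=\tau_j\psi_{j-1},\qquad b_j=(t+1-\tau_j)(s+1-\psi_j).$$
Here $\tau_j\le t$ for $j<D$, and $\tau_D=t+1$.

Fix a line $L$, and let $X_j$ be the set of vertices at distance $j$ from $L$. For a line $K$ at distance $j$ from $L$, put $n(K)=|K\cap X_j|$ and $\bar n(K)=s+1-n(K)$. Counting the pairs in $K\times L$ at distance $j$ shows that $n(K)$ is also the number of $y\in L$ with $d(y,K)=j$.

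For $x\in X_j$, call a line through $x$ *inner* if it meets $X_{j-1}$, and *outer* otherwise. Let $N(x)$ be the number of inner lines. The next lemma is modeled on the parameter identities for distance-biregular graphs.

**Lemma 4.1.** Let $1\le j<D$ and $x\in X_j$.

(i) $\tau_j\le N(x)\le\tau_{j+1}$.

(ii) $\sum_{K\text{ inner}}n(K)=\tau_j\psi_j$, and each term is at most $\psi_j$.

(iii) $\sum_{K\text{ outer}}\bar n(K)=(s+1-\psi_j)(t+1-\tau_{j+1})$.

(iv) If $j\ge2$ and $c_j=1$, then $N(x)=\psi_j$.

(v) If $\tau_{j+1}=\tau_{j+2}=t$, then $\bar n(K)\in\{0,\,s+1-\psi_{j+1}\}$ for each outer line $K$.

*Proof:* (i): Choose $y,y'\in L$ at distances $j$ and $j+1$ from $x$. A line through $x$ at distance $j-1$ from $y$ is inner, and an inner line is at distance $j$ from $y'$.

(ii), (iii): Count the pairs $(y,K)$ with $y\in L$ and $x\in K$, with $d(y,K)=j-1$ for (ii) and $d(y,K)=j+1$ for (iii). In the first count $d(x,y)=j$ and $K$ is inner. In the second $d(x,y)=j+1$ and $K$ is outer.

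(iv): We have $\tau_j=\psi_{j-1}=1$. By (i) and (iii), each $z\in X_{j-1}$ is on $t$ outer lines, whose values $\bar n$ sum to $st$. So all these lines have $n=1$. Each inner line of $x$ is an outer line of such a $z$, and (ii) gives the claim.

(v): If $\bar n(K)>0$, then $K$ is an inner line of some $x'\in X_{j+1}$. By (i), $N(x')=t$. So (ii), applied to $x'$, forces $n(K)=\psi_{j+1}$. ∎

**Theorem 4.2.** If $c_2=1$, $s>t$ and $\rho\le2$, then $h\ge D-5$.

*Proof:* Let $i$ be the least index with $\tau_i\ge2$. Then $i\ge3$ and $\psi_1=1$, because $c_2=1$. By Lemma 4.1(i) and (iv) and induction, $\psi_j=1$ for $j\le i-2$. Hence $h\ge i-2$ and $c_{i-1}=1$. We assume $D\ge i+4$ and derive a contradiction. Note that $2\le\tau_i\le t$.

*Step 1: a weighted path.* Since $\theta_D=-t-1$, the hypothesis $\rho\le2$ says that
$$\theta_1+t+1\le\Lambda:=2s+t.$$
Put $p_j=\tau_j(s+1-\psi_j)$ and $q_j=(t+1-\tau_{j+1})\psi_j$. Then $T+(t+1)I$ has diagonal entries $p_j+q_j$ and off-diagonal entries $\sqrt{q_{j-1}p_j}$, and $p_0=q_{D-1}=0$.

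Let $W$ be the adjacency matrix of the weighted path whose edge weights are the square roots of
$$q_0,\ p_1,\ q_1,\ p_2,\ \dots,\ q_{D-2},\ p_{D-1}.$$
The block of $W^2$ on the larger color class is $T+(t+1)I$. So all eigenvalues of $W^2$ are at most $\Lambda$. For four consecutive terms $w_1,w_2,w_3,w_4$ of the list, $W^2$ has the principal submatrix
$$\begin{pmatrix}w_1+w_2&\sqrt{w_2w_3}\\ \sqrt{w_2w_3}&w_3+w_4\end{pmatrix}. \tag{5}$$
Its eigenvalues are at most $\Lambda$. Hence $w_1,w_4<\Lambda$ and
$$\frac{w_2}{\Lambda-w_1}+\frac{w_3}{\Lambda-w_4}\le1. \tag{6}$$

*Step 2: $\tau_{i+1}=\tau_{i+2}=\tau_{i+3}=t$.* As $(\tau_j)$ is non-decreasing and $i+3<D$, it suffices to exclude $\tau_{i+1}\le t-1$. In that case we claim that
$$\frac{\tau_i}{\Lambda-q_{i-1}}>\frac1{s+1}\qquad\text{and}\qquad\frac{t+1-\tau_{i+1}}{\Lambda-p_{i+1}}>\frac1{s+1}.$$
Both numerators are at least $2$. If a numerator is at least $3$, use $\Lambda<3(s+1)$. If it equals $2$, then $q_{i-1}\ge t-1$, respectively $p_{i+1}\ge t-1$, so the denominator is at most $2s+1$. This proves the claim.

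Multiply the two inequalities by $s+1-\psi_i$ and $\psi_i$, and add. The result contradicts (6) for $q_{i-1},p_i,q_i,p_{i+1}$.

*Step 3: $s+1-\psi_{i+1}\ge s/t$.* Write $\tau=\tau_i$ and $\alpha=\psi_{i-1}$, and let $N$ be the maximum of $N(x)$ over $X_i$. Then $\tau\le N\le t$. By Lemma 4.1(iv), every vertex of $X_{i-1}$ has $\alpha$ inner lines, and $\alpha\le\tau$.

The sums below run over the lines at distance $i-1$ from $L$. Such a line is outer for $n$ vertices of $X_{i-1}$ and inner for $\bar n$ vertices of $X_i$. Summing Lemma 4.1(iii) over $X_{i-1}$ gives
$$\frac{\sum n\bar n}{\sum n}=\frac{(s+1-\alpha)(t+1-\tau)}{t+1-\alpha}\ge\frac{s(t+1-\tau)}t .$$
Equivalently, $\sum n^2/\sum n\le\nu:=1+(\tau-1)s/t$.

Summing Lemma 4.1(ii) over $X_i$ gives $\sum n\bar n=|X_i|\tau\psi_i$. By the Cauchy–Schwarz inequality it also gives $\sum n^2\bar n\ge|X_i|(\tau\psi_i)^2/N$. Since $\bar n$ decreases as $n$ increases, Chebyshev's sum inequality with weights $n$ yields
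$$\frac{\tau\psi_i}N\le\frac{\sum n^2\bar n}{\sum n\bar n}\le\frac{\sum n^2}{\sum n}\le\nu .$$
Therefore
$$s+1-\psi_i\ge s+1-\frac{N\nu}\tau=(t+1-N)\frac st+\Big(\frac st-1\Big)\Big(\frac N\tau-1\Big)\ge(t+1-N)\frac st .$$
On the other hand, Lemma 4.1(iii) and (v), at a vertex $x\in X_i$ with $N(x)=N$, give
$$s+1-\psi_i\le(t+1-N)(s+1-\psi_{i+1}).$$
The claim follows.

*Step 4.* A vertex of $X_{i+1}$ has exactly one outer line. So Lemma 4.1(iii) and (v) give $\psi_{i+2}=\psi_{i+1}$. Put $\xi=s+1-\psi_{i+1}\in[s/t,\,s]$. Then
$$p_{i+1}=p_{i+2}=p:=t\xi,\qquad q_{i+1}=q_{i+2}=q:=s+1-\xi .$$
By (5), $p+q+\sqrt{pq}\le\Lambda$. The left side is a concave function of $\xi$. At $\xi=s$ it equals $st+1+\sqrt{st}>2s+t$. At $\xi=s/t$ we have $p=s>q$, so it exceeds $s+2q=3s+2-2s/t\ge2s+t$. Thus it exceeds $\Lambda$ on the whole interval, a contradiction. ∎

## 5 Distance-regular graphs with a long head

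Suzuki conjectured that the head is absolutely bounded for $k\ge3$ (see [5, Section 18.7]). For each fixed valency, finiteness is the theorem of Bang, Dubickas, Koolen and Moulton [1]. We need a bound that does not depend on $k$, but only when $D-h$ is bounded.

The case $h=D-1$ includes the generalized polygons of Feit and Higman [6] and the generalized Moore geometries studied by Fuglister [7]. As in that line of work, we use the rationality of multiplicities to bound the degrees of the eigenvalues. We then apply Theorem 2.2.

**Theorem 5.1.** Let $k\ge3$ and $\ell=D-h$. Then
$$D\le\max\{7\ell+5,\ C(4\ell+6,4\ell+8)+3\}.$$

*Proof:* We may assume $h\ge2$. Then $c_2=1$, and $b:=b_1=st\ge2$.

Let $P_0=1$, and let $P_{j+1}(\theta)$ be the characteristic polynomial of $B_j$. Let $\chi_j$ be that of the block of $B_D$ on the indices $j,\dots,D$, with $\chi_{D+1}=1$. Put $U=\chi_{h+1}$ and $V=b_hc_{h+1}\chi_{h+2}$. These are integer polynomials of degrees $\ell$ and $\ell-1$, and
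$$P_{D+1}=UP_{h+1}-VP_h .$$

Put $\pi_j=\prod_{l=1}^jb_{l-1}c_l$, so that $\pi_h=kb^{h-1}$. At an eigenvalue $\theta$, running the three-term recurrence backwards gives $P_j/\pi_j=\chi_{j+1}P_D/\pi_D$. Hence, with $\kappa=\pi_hP_D(\theta)/\pi_D$,
$$P_h(\theta)=\kappa U(\theta),\qquad P_{h+1}(\theta)=\kappa V(\theta). \tag{7}$$
Biggs' multiplicity formula [4, Theorem 4.1.4] and the Christoffel–Darboux identity give
$$\frac v{\operatorname{mult}(\theta)}=\sum_{j=0}^D\frac{P_j(\theta)^2}{\pi_j}=\frac{\kappa P_{D+1}'(\theta)}{\pi_h}. \tag{8}$$

Substitute $\theta=a_1+z+z^*$, where $z^*=b/z$. The recurrence shows that, for $1\le j\le h+1$,
$$P_j=\phi(z)z^j+\phi(z^*)(z^*)^j,\qquad\text{where}\quad\phi(z)=\frac{(z-1)(z+s)}{z(z-z^*)}.$$
Moreover $\phi(z)\phi(z^*)=-E/\big(b(z-z^*)^2\big)$, where
$$E=(z-1)(z^*-1)(z+s)(z^*+s)=(k-\theta)(k+s\theta).$$

Let $g(z)=z^{-1}(z-1)(z+s)(Uz-V)$. This is a Laurent polynomial over $\mathbb Q$ with highest exponent $\ell+2$ and lowest exponent $e\ge-\ell$. With $Y(z)=\phi(z)z^h(Uz-V)$ we have $P_{D+1}=Y(z)+Y(z^*)$, that is,
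$$(z-z^*)P_{D+1}=z^hg(z)-(z^*)^hg(z^*). \tag{9}$$
The right side is a non-zero Laurent polynomial over $\mathbb Q$ with at most $4\ell+6$ terms.

At least $D-3$ eigenvalues differ from $k$, $-k/s$ and $a_1\pm2\sqrt b$. Let $\theta$ be one of them, and let $z$ correspond to it. By (7),
$$\kappa(Uz-V)=zP_h-P_{h+1}=\phi(z^*)(z^*)^h(z-z^*).$$
Hence $\kappa Y(z)=\phi(z)\phi(z^*)b^h(z-z^*)\ne0$. Also $Y(z^*)=-Y(z)$ and $d\theta/dz=(z-z^*)/z$. So $P_{D+1}'(\theta)=Y(z)\Phi(z)/(z-z^*)$, where
$$\Phi(z)=z\frac d{dz}\log\frac{Y(z)}{Y(z^*)}=2h+\frac{zg'(z)}{g(z)}+\frac{z^*g'(z^*)}{g(z^*)}.$$
Thus (8) becomes
$$\frac v{\operatorname{mult}(\theta)}=\Xi(z):=-\frac{E\,\Phi(z)}{k(z-z^*)^2}. \tag{10}$$

As $g$ has at most $2\ell+2$ non-zero roots, the rational function $\Phi\in\mathbb Q(z)$ has degree at most $4\ell+4$. So $\Xi\in\mathbb Q(z)$ has degree at most $4\ell+8$.

Suppose first that $\Xi$ is not constant. The left side of (10) is rational, so $z$ has degree at most $4\ell+8$ over $\mathbb Q$. Hence (9) has at least $D-3$ distinct non-zero roots of such degree, and Theorem 2.2 gives $D-3\le C(4\ell+6,4\ell+8)$.

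Suppose now that $\Xi$ is a constant $c$, so that $\Phi=-ck(z-z^*)^2/E$. Letting $z\to\infty$ gives
$$c(t+1)=2h+\ell+2+e\ge2h+2 .$$
The residue of $-ck(z-z^*)^2/E$ at $z=1$ is $-c(st-1)/(s+1)$. The residue of $\Phi$ there is the order of $g$ at $1$ minus its order at $b$, which has absolute value at most $2\ell+2$. Therefore
$$(2h+2)\,\frac{st-1}{(s+1)(t+1)}\le2\ell+2 .$$
Since $st\ge2$, the fraction is at least $1/6$. So $h\le6\ell+5$ and $D\le7\ell+5$. ∎

We can now prove the main result.

**Theorem 5.2.** There is an absolute constant $D_0$ with the following property. A distance-regular graph with diameter $D$ and distinct eigenvalues $k=\theta_0>\theta_1>\dots>\theta_D$ satisfies
$$(\theta_1+1)(\theta_D+1)<-2b_1$$
whenever one of the following holds:

(i) $D\ge6$ and $c_2\ge2$;

(ii) $D\ge7$, and $k>(a_1+1)^2$ or $h\le D-6$;

(iii) $D\ge D_0$.

*Proof:* Case (i) is Theorem 3.4. Suppose that $D\ge7$ and $\rho\le2$. Then $c_2=1$ by Theorem 3.4, and $s>t$ by Proposition 3.5. So $4\le k=s(t+1)\le s^2$, and Theorem 4.2 gives $D-h\le5$. This proves (ii). Theorem 5.1 now bounds $D$ by an absolute constant, which proves (iii). ∎

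**Remark.** For $D\in\{3,4,6\}$ and each prime power $q$, there is a generalized $2D$-gon of order $(q,1)$ [4, Section 6.5]. Its collinearity graph has $b_1=q$, $\theta_D=-2$ and $\theta_1=q-1+2\sqrt q\cos(\pi/D)$, so that
$$\rho=1+\frac{2\cos(\pi/D)}{\sqrt q}\longrightarrow1\qquad(q\to\infty).$$
Hence the constant in the bound of [12] cannot be improved for these three diameters, and $D_0\ge7$. The dodecahedron has $D=5$, $k>(a_1+1)^2$ and $\rho=2$, so (ii) does not extend to diameter five. Every polygon has $\rho<3$, so the factor $2$ in (iii) cannot be replaced by $3$.

The value of $D_0$ that comes from Theorem 2.2 is very large. We know of no graph with $D\ge7$ and $\rho\le2$, but we have not proved that $D_0=7$ is admissible.

Finally, we sharpen [12, Corollary 3.7], which places the non-principal local eigenvalues between $\theta_D$ and $\theta_1$.

**Corollary 5.3.** Suppose that one of the conditions of Theorem 5.2 holds, and let $a_1=\eta_1\ge\eta_2\ge\dots\ge\eta_k$ be the eigenvalues of a local graph of $\Gamma$. Then
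$$\frac{\theta_D-1}2<\eta_k\le\eta_2<\frac{\theta_1-1}2 .$$

*Proof:* Combine Theorem 5.2 with Terwilliger's bounds $\eta_k\ge-1-b_1/(\theta_1+1)$ and $\eta_2\le-1-b_1/(\theta_D+1)$ [4, Theorem 4.4.3]. ∎
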